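\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\BMOE}{\textsc{BMOE}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{Extending Orthogonal Planar Graph Drawings via Histograms}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{drawing extension, orthogonal drawings, histogram partitions, fixed-parameter algorithms}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a connected subgraph of a planar graph has been drawn orthogonally with $n$ vertices and bends, and that the remaining $\kappa$ vertices and edges are to be added with as few bends as possible. Bhore, Ganian, Khazaliya, Montecchiani and N\"ollenburg showed that this problem is fixed-parameter tractable, with a stated running time of $2^{\kappa^{\bigoh(1)}}\cdot n$. We give a short proof of their theorem, which also improves the bound to $2^{\bigoh(\kappa\log\kappa)}\cdot n$. We partition each face into a tree of histograms and consider an optimal extension that lies as close to the roots as possible. In every histogram, such an extension has $\bigoh(\kappa)$ bends and follows $\bigoh(\kappa)$ segments that can be computed in advance. Dynamic programming over the trees then solves the problem.
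\end{abstract}

\section{Introduction}

In a drawing extension problem, a subgraph $H$ of a graph $G$ comes with a drawing $\Gamma(H)$, and the rest of $G$ has to be added in the same style without altering $\Gamma(H)$. The complexity of this task depends on the style. It takes linear time for planar drawings with curved edges~\cite{ADF}, but is NP-hard for planar straight-line drawings~\cite{Pat}.

This paper concerns planar orthogonal drawings, whose quality is usually measured by the number of bends. Whether an orthogonal extension exists can be tested in linear time~\cite{ARS}, whereas minimizing its bends is NP-hard already for empty $H$~\cite{GT}. Bhore, Ganian, Khazaliya, Montecchiani and N\"ollenburg~\cite{BGKMN} studied this minimization problem for connected $H$ under the name \textsc{Bend-Minimal Orthogonal Extension} (\BMOE). Their main result is that it can be solved in time $2^{\kappa^{\bigoh(1)}}\cdot n$, where $\kappa$ counts the missing vertices and edges and $n$ the vertices and bends of $\Gamma(H)$.

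Their proof, the only one we are aware of, has many stages. It branches to isolate a face, prunes that face, and cuts the outer face open after bounding how often edges spiral around $\Gamma(H)$. It then overlays the bend-distance maps of all points where missing edges attach, refines the resulting \emph{sectors} into subsectors, and places a grid in each of these. Finally, it bounds the treewidth of the adjacency graph of the sectors and runs a dynamic program on a tree decomposition.

\subparagraph{Contributions.}
We give a simpler proof, with the better running time $2^{\bigoh(\kappa\log\kappa)}\cdot n$ (Theorem~\ref{thm:main}). The idea is that no overlay is needed. In Section~\ref{sec:prep} we partition each face just once, into histograms, and this partition is a tree by construction.

In Section~\ref{sec:disc} we choose an optimal extension that is as close to the roots of these trees as possible. Three local exchange arguments show that each edge visits a histogram at most twice, that a histogram contains $\bigoh(\kappa)$ bends, and that within a histogram the extension follows $\bigoh(\kappa)$ precomputed segments. In Section~\ref{sec:dp} we enumerate the possible drawings in each histogram and combine them from the leaves to the roots.

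The proof needs no initial branching, pruning, analysis of spirals, or treewidth. It uses no statement from~\cite{BGKMN} and relies on two classical results: the existence of visibility representations and the linear-time construction of histogram partitions.

\subparagraph{Related work.}
Several ingredients have predecessors in~\cite{BGKMN}: enclosing the drawing in a frame, squeezing a part of the drawing across a segment (Lemma~\ref{lem:pieces} is a variant of their removal of handles), and running a dynamic program over small local grids. Histogram partitions go back to Levcopoulos~\cite{Lev}. They are the orthogonal counterpart of Suri's window partitions~\cite{Suri} and were used for minimum-link paths by Schuierer~\cite{Sch}; our guides imitate the greedy construction of such paths. Chekan, Ganian and Korchemna~\cite{CGK} recently extended upward planar drawings by dynamic programming over a tree of strips that partition a face, in a setting where bends are free. The main new step here is Lemma~\ref{lem:guides}, by which greedy paths towards the root suffice to accommodate the entire missing subgraph.

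\section{Preliminaries and Basic Tools}\label{sec:prelim}

\subparagraph{Basic definitions.}
Let $G$ be a simple planar graph of maximum degree at most four. An \emph{orthogonal drawing} represents vertices by distinct points and edges by simple polylines made of horizontal and vertical segments. All drawings are planar: edges meet each other, and meet vertices, only at their endpoints. Vertices and bends are called \emph{feature points}. Operations on coordinates take constant time.

\subparagraph{Problem Statement.}
Let $H$ be a connected subgraph of $G$ and let $\Gamma(H)$ be an orthogonal drawing of $H$ with $n$ feature points. The vertices and edges of $G$ outside $H$ are \emph{missing}, and $\kappa$ is their total number. An \emph{anchor} is an endpoint of a missing edge that belongs to $H$. An \emph{extension} is an orthogonal drawing of $G$ that agrees with $\Gamma(H)$ on $H$. When counting its bends, we count only those on missing edges.

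\medskip\noindent\fbox{\parbox{0.95\textwidth}{
\textsc{Bend-Minimal Orthogonal Extension} (\BMOE)\\
\textbf{Input:} $G$, $H$ and $\Gamma(H)$ as above, and an integer $\beta$.\\
\textbf{Problem:} Does some extension have at most $\beta$ bends?}}
\medskip

We may assume that $G$ is connected, since components disjoint from $H$ can be solved separately and drawn far away. We may also assume that $H$ is nonempty, since otherwise one vertex can be placed arbitrarily. In asymptotic bounds we take $\kappa\ge2$.

\subparagraph{Basic Tools.}
A \emph{stretch} is a map $(x,y)\mapsto(f(x),g(y))$ with $f$ and $g$ continuous and strictly increasing. It turns an orthogonal drawing into one with the same number of bends. We also use visibility representations.

\begin{fact}[\cite{RT,TT86}]\label{fact:vis}
Let $Z$ be a simple $2$-connected plane graph and $z$ a vertex on its outer face. Then $Z$ has a representation with the same embedding in which the vertices are disjoint horizontal segments (bars), the edges are non-overlapping vertical segments that join the bars of their endpoints and meet no other bar, and the bar of $z$ is below all others.
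\end{fact}

\section{Preprocessing}\label{sec:prep}

We first thicken $\Gamma(H)$, so that its faces become proper polygons, and then partition these polygons into histograms.

\subsection{The Free Space}

Call the coordinates of the feature points of $\Gamma(H)$ \emph{input coordinates}. Let $\eps>0$ be such that distinct input coordinates on the same axis differ by at least $10\eps$. The \emph{frame} $R$ is the bounding box of $\Gamma(H)$, enlarged by $10\eps$ on each side. The \emph{free space} $F$ consists of the points of $R$ at $L_\infty$-distance at least $\eps$ from $\Gamma(H)$. As $H$ is connected, $F$ consists of one simple polygon for each inner face and one annulus for the outer face. It has $\bigoh(n)$ corners and is obtained in $\bigoh(n)$ time by walking around the faces.

The \emph{grid lines} are the lines $x=a\pm\eps$ and $y=b\pm\eps$, for all feature points $(a,b)$ of $\Gamma(H)$. They cut $R$ into rectangles with sides of length at least $2\eps$, which we call \emph{pixels}, and $F$ is a union of pixels. Pixels are used only in the analysis.

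A \emph{port} of an anchor is a point of $F$ at distance $\eps$ directly above, below, left or right of it. It is the midpoint of a pixel side of length $2\eps$ on $\partial F$. A \emph{routing} is an orthogonal drawing of the missing vertices and edges in $F$ such that
\begin{itemize}
\item instead of ending at an anchor, edges end at distinct ports of that anchor,
\item nothing else touches $\partial F$, and
\item no feature point (that is, no missing vertex and no bend) lies on a grid line.
\end{itemize}
In particular, no segment of a routing runs along a grid line.

\begin{observation}\label{obs:routing}
There is an extension with $\beta$ bends if and only if there is a routing with $\beta$ bends.
\end{observation}
\begin{proof}
Given a routing, prolong its edges from the ports to the anchors. Given an extension, apply a stretch that fixes the input coordinates, moves all feature points into the interior of $R$, and puts every other coordinate of a feature point more than $\eps$ away from the input coordinates on its axis. Now a segment of a missing edge either has distance more than $\eps$ from a given segment or vertex of $\Gamma(H)$, or touches it at an anchor. Erasing $\Gamma(H)$ and the first $\eps$ of each missing edge at each anchor therefore leaves a routing.
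\end{proof}

\subsection{Histograms and Lanes}

Let $P$ be a simple polygon made of pixels, and let $b$ be a segment of $\partial P$ made of pixel sides. A \emph{column} is a maximal run of pixels of $P$ that starts at $b$ and is perpendicular to it. The union $C$ of the columns is the \emph{histogram} with \emph{base} $b$. A \emph{row} of $C$ is a maximal run of pixels of $C$ parallel to $b$. (Thus rows are vertical if the base is.) Each component of $P\setminus C$ is a simple polygon attached to $C$ along one segment perpendicular to $b$, called a \emph{window}. We partition each component recursively, using its window as the base. The result is the \emph{histogram partition} of $P$ from $b$, a tree of histograms with root $C$; see Figure~\ref{fig:hist}.

\begin{fact}[\cite{Lev,Sch}]\label{fact:hist}
The histogram partition of a simple orthogonal polygon with $m$ corners from any of its sides has $\bigoh(m)$ corners and windows in total, and can be computed in $\bigoh(m)$ time.
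\end{fact}

No general position is needed here. Indeed, Chazelle's algorithm~\cite{Cha} cuts the polygon into rectangles along the vertical chords through its corners in linear time. A histogram with a horizontal base is read off from the rectangles that its base traverses, and each rectangle is traversed by at most two bases. Vertical bases are symmetric.

We partition each simple polygon of $F$ from an arbitrary horizontal side. The annulus is first cut along two horizontal \emph{seams}: one from a leftmost corner of its hole to the left side of $R$, and one from a rightmost corner to the right side. We partition the two resulting simple polygons from the top and the bottom side of $R$, and call their roots $U$ and $L$. These two histograms meet exactly in the seams, so $U\cup L$ is again an annulus. We call it the \emph{outer cell}, and every other histogram is a \emph{cell} by itself. Seams do not count as windows, so the cells form a rooted forest whose edges are the windows.

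A \emph{lane} is a maximal horizontal or vertical run of pixels of $F$. The two vertical lanes along the left and right side of $R$ are the \emph{margins}; no other lane crosses a seam. Outside the margins, the far end of every column lies on $\partial F$. Hence every lane is either
\begin{enumerate}
\item a row of a histogram $C$, prolonged by a column of a child of $C$ at each end that lies on a window, or
\item a column of a root, or a margin.
\end{enumerate}
In the first case we say that $C$ \emph{owns} the lane. To cover the second case, we give each root a \emph{dummy parent} of depth $-1$, which has no pixels and owns the lanes containing the columns of that root. The roots $U$ and $L$ share their dummy parent. Writing $C^+$ for the parent of a histogram $C$, we see that the two lanes through any pixel of $C$ are owned by $C$ and by $C^+$.

Finally, let $d(C)$ be the direction in which the columns of $C$ lead to its base. For dummies we let this direction be ``left''. Then $d(C^+)$ is always parallel to the rows of $C$.

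\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[blue!8] (0,0) rectangle (3,3);
\fill[yellow!25] (3,1)--(4.5,1)--(4.5,2)--(7,2)--(7,3)--(3,3)--cycle;
\fill[green!12] (5,3)--(7,3)--(7,5)--(6,5)--(6,4)--(5,4)--cycle;
\draw (0,0)--(3,0)--(3,1)--(4.5,1)--(4.5,2)--(7,2)--(7,5)--(6,5)--(6,4)--(5,4)--(5,3)--(0,3)--cycle;
\draw[ultra thick] (0,0)--(3,0);
\draw[dashed,thick] (3,1)--(3,3) (5,3)--(7,3);
\draw[red,thick] (7,4.5)--(6,4.5) (6.15,5)--(6.15,2) (7,2.15)--(0,2.15) (0.15,3)--(0.15,0);
\draw[fill=white] (7,4.5) circle (2.5pt);
\node at (1.5,1.3) {$C_0$}; \draw[->] (1.5,0.95)--(1.5,0.35);
\node at (4.4,2.6) {$C_1$}; \draw[->] (4,2.6)--(3.4,2.6);
\node at (5.5,3.5) {$C_2$}; \draw[->] (6.6,3.9)--(6.6,3.3);
\end{tikzpicture}
\caption{A histogram partition with root $C_0$. Windows are dashed and arrows show the directions $d(C_i)$. The red segments are the guide starting at a port (circle) and its iterated successors, defined in Section~\ref{sec:guides}.}
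\label{fig:hist}
\end{figure}

\section{Discretizing the Routings}\label{sec:disc}

Let $p$ be a feature point of a routing, lying in a histogram $C$. The \emph{depth} of $p$ is the depth of $C$ in its tree. The \emph{rank} of $p$ is the total number of grid lines crossed by the two rays from $p$ in directions $d(C)$ and $d(C^+)$.

\begin{definition}
A routing is \emph{settled} if it minimizes the number of bends, subject to this the total depth of its feature points, and subject to both their total rank.
\end{definition}

All three quantities are nonnegative integers, so a settled routing exists whenever an extension does.

\subsection{Cells Contain Few Bends}

A \emph{piece} is a connected component of the intersection of an edge with a cell. We first bound the number of pieces and then the number of bends on them.

\begin{lemma}\label{lem:pieces}
In a settled routing, each edge has at most two pieces in each cell.
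\end{lemma}
\begin{proof}
We claim that no piece $\alpha$ in a non-root histogram $C$ has both ends on the base of $C$. Suppose otherwise, and choose coordinates so that $C$ lies above its base and the ends of $\alpha$ are $p=(x_p,0)$ and $q=(x_q,0)$ with $x_p<x_q$. Let $D\subseteq C$ be the closed disk bounded by $\alpha$ and $pq$. It avoids $\partial F$, and the part of the routing in $D$, including $\alpha$, is attached to the rest only by vertical segments that cross $pq$. For small $\eta>0$, the rectangle $B=[x_p-\eta,x_q+\eta]\times[-\eta,0]$ lies in $C^+$ and meets the routing only in these segments.

Erase the contents of $B$. Move the contents of $D$ by a stretch that fixes all $x$-coordinates in $[x_p,x_q]$, sends $pq$ to the bottom side of $B$, and sends $D$ into $B$, strictly below the base. The erased connections are thereby restored, and for small $\eta$ no feature point lands on a grid line. We obtain a routing with the same number of bends. The feature points in $D$, which include the bends of $\alpha$, have moved to $C^+$. So the total depth has dropped, which proves the claim.

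Now follow an edge through the forest of cells. By the claim, a step to a child is never directly followed by a step to a parent. The edge thus first ascends and then descends, and visits each cell at most twice.
\end{proof}

\begin{lemma}\label{lem:bends}
There is an absolute integer constant $c$ such that, in a settled routing, every cell and every lane contains at most $M=c\kappa$ feature points.
\end{lemma}
\begin{proof}
A lane passes through at most three cells, so it suffices to show that a cell $C$ contains $\bigoh(\kappa)$ bends. By Lemma~\ref{lem:pieces} it contains at most $2\kappa$ pieces. Call their ends on $\partial C$ \emph{terminals}. If there are none, then $C$ is empty because $G$ is connected. Otherwise we redraw the contents of $C$ with $\bigoh(\kappa)$ bends, still reaching each terminal perpendicularly to $\partial C$. The lemma then follows from the minimality of the number of bends.

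We first join the terminals to the left side of a small rectangle $Q$ inside $C$, by disjoint paths with at most four bends each. Suppose that $C$ is a histogram, pictured with its base at the bottom. From each terminal on a vertical side, take a tiny horizontal step into $C$, with longer steps for higher terminals. Then continue all paths vertically into a thin strip along the base, where they turn right. Paths coming from above use the upper half of the strip, and paths coming from the base use the lower half. In each half, paths that arrive further left run closer to the middle of the strip. The paths are disjoint, and we put $Q$ at the right end of the strip. If $C$ is the outer cell, we do this in both $U$ and $L$, and lead the paths of $L$ in parallel up the right margin, to end just below those of $U$.

It remains to draw the contents of $C$ inside $Q$. View $C$ as a disk, by adding the exterior of $R$ and a point at infinity if it is the outer cell. Contracting the boundary of this disk to a vertex $z$ turns the old contents of $C$ into a multigraph on the sphere with at most $2\kappa$ edges. Since the paths are disjoint, they reach $Q$ in an order $e_1,\dots,e_t$ that agrees with the cyclic order of the edge ends around $z$. Subdivide each edge twice, triangulate, and take as the outer face a triangle at $z$ between $e_t$ and $e_1$. Apply Fact~\ref{fact:vis} and delete the added edges.

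Up to a reflection, $e_1,\dots,e_t$ now arrive at the lowest bar in this order. Every other bar has at most four incident segments. Within a thin neighborhood, it can thus be replaced by a point joined to these segments with $\bigoh(1)$ bends, as in~\cite{TT89}. Erase the lowest bar, then rotate and stretch the drawing into $Q$ so that $e_1,\dots,e_t$ meet their paths. Altogether we have used $\bigoh(\kappa)$ bends.
\end{proof}

\subsection{Guides and Tracks}\label{sec:guides}

Next we identify the lanes that a settled routing can use. A \emph{chord} of a lane is a segment that runs through its interior from end to end, in the direction of the lane. It has the same owner as the lane.

\begin{definition}
The \emph{initial guides} are the following chords:
\begin{enumerate}
\item for each port, the chord that starts at it;
\item for each root, the chord of its first row at distance $\eps$ from its base;
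\item for each margin, the chord at distance $\eps$ from the vertical side of $R$.
\end{enumerate}
Let $g$ be a chord owned by a non-dummy histogram $C$. Walk along $g\cap C$ in direction $d(C^+)$ and stop $\eps$ before its end. The perpendicular chord through this point is the \emph{successor} of $g$. The \emph{guides} are the initial guides and their iterated successors. A lane is \emph{guided} if one of its chords is a guide.
\end{definition}

Taking a successor changes the owner from $C$ to $C^+$, so each initial guide contributes at most one guide to each owner. There are at most $8\kappa$ ports, and every other initial guide affects at most one root and one dummy. Hence every histogram and every dummy owns at most $8\kappa+4$ guides.

\begin{lemma}\label{lem:guides}
In a settled routing, every lane that contains a feature point is guided.
\end{lemma}
\begin{proof}
Suppose not. Among the unguided lanes containing a feature point, choose a lane $\lambda$ whose owner $C$ (possibly a dummy) has maximum depth. Rotate the picture so that $d(C)$ points down; then $\lambda$ is horizontal. Take a lowest feature point in $\lambda$, and let $s$ be the maximal horizontal segment through it that is contained in the routing. It may be a single point or consist of parts of several edges. As $\lambda$ is unguided, it has no port at either end. So the ends of $s$, and of all other horizontal segments of the routing in $\lambda$, are feature points.

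We claim that there is room to push $s$ down: \emph{if $s$ meets a pixel $\pi$ of a histogram $C'$, then the pixel $\pi^-$ directly below $\pi$ belongs to $C'$ or to the parent of $C'$.}

If $C'=C$, then $\pi^-$ belongs to $C$ unless $\lambda$ runs along the base of $C$. In that case $C$ is not a root, because $\lambda$ is unguided, and so $\pi^-$ belongs to $C^+$.

Otherwise $C'$ is a child of $C$, and $\lambda\cap C'$ is a column of $C'$. This column ends on $\partial F$, as $\lambda$ is not a margin. It therefore contains an end $p$ of $s$ whose pixel is at least as far from the base of $C'$ as $\pi$. The vertical lane through $p$ is owned by $C'$, so it has a guide by the choice of $\lambda$. The successor of this guide runs horizontally through the lowest pixel of the row of $C'$ containing $p$. Since $\lambda$ is unguided, that is not the pixel of $p$. Hence the pixel directly below that of $p$ belongs to $C'$, and the column of $C'$ through it contains $\pi^-$. The claim follows.

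Translate $s$ down until it is just below $\lambda$, adjusting the lengths of the vertical segments that end on it. By the claim, the rectangle swept by $s$ lies in the interior of $F$. By the choice of $s$, it meets no feature point and no horizontal segment outside $s$. Any vertical segment that meets the rectangle therefore reaches $s$, and by planarity ends there. So the result is a routing with the same number of bends.

Again by the claim, each feature point of $s$ stays in its histogram or moves to the parent. If one of them moves to the parent, the total depth drops. Otherwise each of them lies in $C$ or a child of $C$ and has crossed a grid line in direction $d(C)$, so the total rank drops. Either way, the routing was not settled.
\end{proof}

Every guide has distance at least $\eps$ from the two sides of its lane parallel to it. Its translates by $i\eps/(M+1)$ in the perpendicular direction, for $i=-M,\dots,M$, are therefore chords of the same lane. We call them its \emph{tracks}.

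\begin{corollary}\label{cor:tracks}
If an extension exists, then there is a settled routing in which every segment runs along a track and every feature point is a crossing of two tracks.
\end{corollary}
\begin{proof}
Take any settled routing. In each guided horizontal lane choose a guide $g$. Stretch the $y$-coordinates within this lane, fixing its top side, its bottom side and $g$, so that its at most $M$ feature points land on tracks of $g$. No port moves, since a lane with a port at one end has height $2\eps$, which forces $g$ to pass through that port. Then treat the vertical lanes likewise. All points stay in their pixels, so the routing remains settled. By Lemma~\ref{lem:guides}, every feature point now lies on a horizontal and a vertical track. Every segment ends at a feature point or at a port, and hence runs along a track.
\end{proof}

\section{Exploiting the Forest of Cells}\label{sec:dp}

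Only $\bigoh(\kappa)$ guides pass through a cell $C$, since each is owned by one of its at most two histograms or by their parent. Hence $\bigoh(\kappa^2)$ tracks pass through $C$, and each meets it in a single segment. We call the $\bigoh(\kappa^4)$ crossings and ends of these segments the \emph{nodes} of $C$.

A \emph{local drawing} of $C$ places some missing vertices at distinct crossings, and draws at most $2\kappa$ simple polylines along the tracks in $C$, with at most $M$ bends in total. Each polyline is labeled with a missing edge, and we require the following.
\begin{itemize}
\item The polylines are disjoint, except for common ends at placed vertices.
\item At a placed vertex $v$, exactly one polyline ends for each edge incident to $v$, and it carries that edge as its label. No other polyline meets $v$.
\item Every other end of a polyline lies on a window, or at a port of an endpoint of its label.
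\end{itemize}
A local drawing is described by a list of $\bigoh(\kappa)$ nodes and labels. Given the tracks, all local drawings of $C$ can thus be enumerated in time $2^{\bigoh(\kappa\log\kappa)}$.

An \emph{item} is either a missing vertex or a pair $(e,a)$ of a missing edge $e$ and an anchor $a$ incident to it. There are at most $2\kappa$ items. A local drawing \emph{uses} a vertex by placing it, and uses $(e,a)$ once for each end labeled $e$ at a port of $a$. Local drawings of adjacent cells \emph{agree} if they have the same labeled ends on their common window. A \emph{patchwork} is a choice of one local drawing per cell such that adjacent ones agree and every item is used exactly once overall.

\begin{lemma}\label{lem:patch}
There is an extension with at most $\beta$ bends if and only if there is a patchwork with at most $\beta$ bends.
\end{lemma}
\begin{proof}
If such an extension exists, the routing of Corollary~\ref{cor:tracks} has at most $\beta$ bends by Observation~\ref{obs:routing}. Its restrictions to the cells form a patchwork by Lemmas~\ref{lem:pieces} and~\ref{lem:bends}.

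Conversely, glue the local drawings of a patchwork along the windows. This creates neither crossings nor bends. The polylines labeled with an edge $uv$ join up to paths and closed curves. Since every item is used once, they have exactly two loose ends: one at $u$ or a port of $u$, and one at $v$ or a port of $v$. So there is exactly one path, and it joins these two points. Discarding all closed curves leaves a routing, and Observation~\ref{obs:routing} applies.
\end{proof}

It remains to find a cheapest patchwork.

\begin{theorem}\label{thm:main}
\BMOE\ can be solved in time $2^{\bigoh(\kappa\log\kappa)}\cdot n$.
\end{theorem}
\begin{proof}
Compute $F$ and its cells in $\bigoh(n)$ time using Fact~\ref{fact:hist}. Locate the ports and compute the guides from the leaves to the roots. This takes $\bigoh(\kappa)$ scans of the boundary of each cell, and so $\bigoh(\kappa n)$ time in total. The tracks are translates of the guides. All coordinates have the form $a+t\eps$ for an input coordinate $a$ and a rational $t$, so we can treat $\eps$ as a formal infinitesimal and need not compute a value for it.

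For a cell $C$, a local drawing $\Lambda$ of $C$ and a set $I$ of items, consider all choices of agreeing local drawings for the subtree of $C$ that choose $\Lambda$ at $C$, use each item of $I$ once, and use no other item. Let $\cost_C(\Lambda,I)$ be the minimum number of bends of such a choice, or $\infty$ if there is none.

We compute these tables from the leaves to the roots. Initialize $\cost_C(\Lambda,I)$ to the number of bends of $\Lambda$ if $\Lambda$ uses exactly the items of $I$, each once, and to $\infty$ otherwise. Then, for each child $C'$ in turn, replace the table by
\[
(\Lambda,I)\;\mapsto\;\min\bigl\{\cost_C(\Lambda,I\setminus I')+\cost_{C'}(\Lambda',I') \;:\; I'\subseteq I,\ \Lambda'\text{ agrees with }\Lambda\bigr\}.
\]
This is correct because the subtree of $C'$ interacts with the other cells only through the base of $C'$ and the items it uses. Finally, treat the root cells as the children of an artificial cell whose only local drawing is empty and agrees with everything. Its entry for the set of all items is the minimum number of bends of a patchwork. By Lemma~\ref{lem:patch}, it suffices to compare this entry with $\beta$.

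There are $\bigoh(n)$ initializations and replacements, and each takes time $2^{\bigoh(\kappa\log\kappa)}$.
\end{proof}

\section{Concluding Remarks}

One histogram partition per face is enough to discretize bend-minimal orthogonal extensions, and tracing back through the tables also produces an optimal drawing. The connectivity of $H$ is used only to ensure that the cells form a forest. It would be interesting to know whether the argument extends to faces with several holes, with the number of components of $H$ as an additional parameter. We also leave open whether the dependence on $\kappa$ can be reduced to $2^{\bigoh(\kappa)}$.

\end{document}
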